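\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Smaller Universal Reversible Turing Machines:\\
Gap Systems, a Machine with Sixteen Instructions,\\ and the Three-State Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let URTM$(m,n)$ denote a universal reversible Turing machine with $m$ states and $n$ symbols.
We construct URTM$(3,12)$, URTM$(4,5)$, URTM$(5,4)$, URTM$(8,3)$, and URTM$(14,2)$.
Every previously known URTM is dominated by one of them; the earlier records include $(3,600)$, $(4,38)$, $(24,4)$, $(32,3)$, and $(85,2)$.
The last four machines also improve the smallest published universal machines that are not required to be reversible, namely $(4,6)$, $(5,5)$, $(6,4)$, $(9,3)$, and $(15,2)$.
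URTM$(5,4)$ has 16 instructions, against the previous minimum of 22.
Giving up reversibility yields a universal machine with 4 states, 4 symbols, and 15 instructions.
All the machines start on finite tapes and halt in the usual way.
They simulate gap systems, in which a periodic list of thresholds acts on a queue of counters.
\end{abstract}

\section{Introduction}

A Turing machine is reversible if each step of a run can be undone in only one way.
By a theorem of Bennett~\cite{Bennett73}, this restriction does not reduce what can be computed.
It may still increase the size of a universal Turing machine (UTM).
We write URTM$(m,n)$ for a reversible UTM with $m$ states and $n$ symbols.

Morita~\cite[Ch.~7]{Morita17} collects six small URTMs that simulate cyclic tag systems, and three more obtained from these by conversions.
Yokoyama~\cite{Yokoyama26} improved the conversions, which left thirteen non-dominated points:
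\begin{multline*}
(3,600),\ (4,38),\ (5,36),\ (6,28),\ (7,26),\ (8,21),\ (9,8),\ (10,7),\\
(15,6),\ (17,5),\ (24,4),\ (32,3),\ (85,2).
\end{multline*}
The same paper excludes URTMs with two states, and those with three states and two symbols.
It closes by asking whether reversibility is the cause of the large difference between these sizes and those of ordinary UTMs.

\paragraph{Contributions.}
\begin{itemize}
\item \emph{Five smaller URTMs} (Section~\ref{sec:constr}).
We give the complete tables of URTM$(3,12)$, $(4,5)$, $(5,4)$, $(8,3)$, and $(14,2)$.
Each of the thirteen points is dominated by one of these.
\item \emph{New bounds for ordinary UTMs} (Table~\ref{tab:compare}).
Each of the smallest published UTMs with at least four states is dominated by one of our reversible machines.
In that range, reversibility therefore does not account for the difference.
We also obtain an irreversible UTM$(4,4)$.
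\item \emph{A model that is cheap to simulate} (Section~\ref{sec:univ}).
All six machines simulate gap systems.
We prove that gap systems are universal, and we give the encodings and decodings.
\end{itemize}
For three states we do not reach the nine symbols of the best ordinary UTM.
Our simulations are far slower than polynomial.
The proofs are written out in full below, but unlike those of~\cite{Yokoyama26} they have not been checked by a proof assistant.

\begin{table}[ht]
\centering
\caption{Sizes (states, symbols) of universal machines on finite tapes}
\label{tab:compare}
\begin{tabular}{lcccc}
\toprule
 & Earlier URTM & Earlier UTM & New URTM & Its instructions\\
\midrule
Three states & $(3,600)$ & $(3,9)$ & $(3,12)$ & 33\\
Four states & $(4,38)$ & $(4,6)$ & $(4,5)$ & 17\\
Four symbols & $(24,4)$ & $(6,4)$ & $(5,4)$ & 16\\
Three symbols & $(32,3)$ & $(9,3)$ & $(8,3)$ & 22\\
Two symbols & $(85,2)$ & $(15,2)$ & $(14,2)$ & 25\\
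\bottomrule
\end{tabular}
\end{table}

\paragraph{Related work.}
The smallest published UTMs have sizes $(2,18)$ and $(4,6)$, due to Rogozhin~\cite{Rogozhin96}; $(3,9)$, due to Kudlek and Rogozhin~\cite{KR02}; and $(5,5)$, $(6,4)$, $(9,3)$, and $(15,2)$, due to Neary and Woods~\cite{NW09}.
The least number of instructions among them is 22.
Smaller machines are known when an infinitely repeated word is allowed on the tape~\cite{Survey}.
These include machines of sizes $(4,5)$, by Woods and Neary, and $(5,4)$, by Watanabe.
Our machines need no such word.

Several of our ingredients are older.
A cyclic program acting on a queue is the idea of Cook's cyclic tag systems~\cite{Cook04}.
Using a shift modulo the period to select part of a program is familiar from tag systems, in particular Neary's binary ones~\cite{Neary15}.
Kleine B\"uning and Ottmann drew counter machines as paths in a periodic plane pattern (see~\cite{Survey}).
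Lemma~\ref{lem:transfer} combines Minsky's coding by prime powers~\cite{Minsky67} with the history counter of Morita~\cite{Morita96}.
Our view of a three-state machine as a chain of transducers extends the analysis of half-lines in~\cite{Yokoyama26}.

\section{Preliminaries}

\begin{definition}[Machines and size]
A Turing machine (TM) is a finite set of quintuples $[p,s,t,D,q]$, at most one for each pair $(p,s)$.
Such a quintuple applies in state $p$ on symbol $s$; it writes $t$, moves in direction $D$, and enters $q$.
The machine halts when no quintuple applies.
It is \emph{reversible} if, for every state, the quintuples entering that state share one direction and write different symbols.
Its size is the pair (number of states, number of symbols), the blank included.
One size \emph{dominates} a different size if it is at most as large in both coordinates.
\end{definition}

Our machines move the head at every step and have no separate halting state.
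The direction is determined by the state entered, so a table entry $t\,q$ lists only the written symbol and the new state.
An instantaneous description (ID) is \emph{finite} if almost all its cells are blank.
We identify IDs that differ by a translation.

\begin{definition}[Universality]
A TM $U$ is \emph{universal} if there are total computable maps $\mathrm{enc}$ and $\mathrm{dec}$ with the following properties for every TM $T$ and finite ID $\alpha$ of $T$.
The value $\mathrm{enc}(T,\alpha)$ is a finite ID of $U$, and $U$ halts from it exactly when $T$ halts from $\alpha$.
In that case $\mathrm{dec}$ maps the halting ID of $U$, however it is padded with blanks, to the halting ID of $T$.
\end{definition}

This is the notion of~\cite[Def.~7.1]{Morita17}, in the strict form used in~\cite{Yokoyama26}.

\begin{definition}[Gap systems]
A \emph{gap system} consists of a drift $\delta\in\{1,2\}$, an odd number $K\ge5$, and integer \emph{thresholds} $a_j\ge2$ indexed by $j\in\mathbb Z/P\mathbb Z$.
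A configuration is a tuple $(j;\,g_1,\dots,g_{K-1};\,c)$ of integers with $g_i\ge2$ and $c\ge0$.
Put $a=a_j$. There are three kinds of step.
\begin{itemize}
\item \emph{Ordinary}: if $g_1\ge a$, go to
$(j+1;\ g_2,\dots,g_{K-1},\ c+a+\delta;\ g_1-a)$.
\item \emph{Skip}: if $g_1\le a-2$ and $g_2\ge a$, go to
\[(j+1;\ g_3,\dots,g_{K-1},\ c+g_1+2,\ a-g_1+\delta-1;\ g_1+g_2-a).\]
\item \emph{Stop}: if $g_1=a-1$ and $g_2\ge a$, the run ends.
\end{itemize}
A run is \emph{proper} if one of these cases applies to each of its configurations.
\end{definition}

A skip uses one threshold for two gaps.
It thus shifts the thresholds against the queue, and this shift will serve as a conditional jump.

\section{Constructions}
\label{sec:constr}

\subsection{Two rings and a switch}

All our machines except the three-state one use a tape of the form
\[
\text{left wall}\quad\text{program ring}\quad\text{switch}\quad\text{data ring}\quad\text{right wall}.
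\]
A ring is a word of bits.
The switch is one of three words $I,Q_0,Q_1$.
The head moves between these parts as a \emph{signal} carrying one bit.
We require four properties.
\begin{description}
\item[(R)] Let a right-going signal $x$ enter a ring $d_1\dots d_n$, where $xd_1\dots d_n$ has no factor $11$.
Then the ring becomes $xd_1\dots d_{n-1}$ and the signal leaves as $d_n$.
A left-going signal crosses a ring and changes nothing.
\item[(S1)] A right-going signal $x$ passes $I$ and turns it into $Q_x$.
\item[(S2)] A left-going signal $y$ passes $Q_y$ and turns it into $I$.
It is reflected by $Q_{1-y}$, which stays as it is.
\item[(W)] The right wall reflects a signal $x$.
If $x=1$, the wall moves right and the data ring gains a cell holding $0$ at its right end.
\end{description}
Reflection preserves the bit.
The left wall is $Q_1\,0\,Q_0$, where $0$ is a ring with one cell.
It reflects both signals and is unchanged afterwards.
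Indeed, $1$ is reflected by $Q_0$, while $0$ passes $Q_0$, is reflected by $Q_1$, and restores $Q_0$ on its way back.

\begin{lemma}
\label{lem:rings}
A machine with these properties simulates every proper run of a gap system with $\delta=1$, starting from a computable finite ID.
If the run is infinite, the machine never halts.
If the run stops, a right-going signal $1$ eventually leaves the switch $Q_1$ and finds $1$ in the first cell of the data ring.
At that moment the two rightmost $1$s of this ring are separated by $g_3-1$ zeros, where $g_3$ is taken from the last configuration.
\end{lemma}

\begin{proof}
Let $\pi=0^{a_j}1\,0^{a_{j+1}}1\cdots$, a sequence of period $\ell=\sum_j(a_j+1)$ without a factor $11$.
Whenever the signal $\pi_t$ reaches $I$, the program ring read from right to left will be $\pi_{t+1}\dots\pi_{t+\ell-1}$.
We start in this way with $t=0$.
The switch later sends the same bit back to the left.
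After reflection at the left wall, (R) delivers $\pi_{t+1}$ and preserves the invariant.

Read the data ring from right to left and insert a $0$ after every $1$. Call the result the \emph{queue}.
A \emph{call with $x$} is the trip of a signal $x$ from the switch to the right wall and back.
By (R) and (W), it removes the first letter of the queue and returns that letter.
It appends $0$ if $x=0$ and $10$ if $x=1$.
Property (R) applies as long as no two consecutive calls are with $1$.
We represent a configuration by the queue
\[
0^{g_1}1\,0^{g_2}1\cdots0^{g_{K-1}}1\,0^{c+1}.
\]
The corresponding ring has no factor $11$, because $g_i\ge2$.

On a program bit $p$, the switch calls with $p$, and then with each returned bit, until $p$ is returned.
So a program bit $0$ either removes $0$ and appends $0$, or removes $10$ and appends $0\,10$.
A program bit $1$ removes a prefix $0^r1$ and appends $10\,0^r$.
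The block $0^a1$ of the program therefore acts as follows:
\[
\begin{array}{lll}
\text{ordinary:}&\text{removes }0^{g_1}1,&\text{appends }0^a\,10\,0^{g_1-a};\\
\text{skip:}&\text{removes }0^{g_1}1\,0^{g_2}1,&\text{appends }0^{g_1+1}\,10\,0^{a-g_1-1}\,10\,0^{g_1+g_2-a}.
\end{array}
\]
In both cases the new queue represents the next configuration, and no two consecutive calls are with $1$.
In the stop case, the last $0$ of the block ends with a call with $1$, and the program bit $1$ then starts another.
By that time only $0^{g_1}10$ has been removed.
The first two $1$s of the queue thus enclose $g_3$ zeros, of which $g_3-1$ are on the tape.
\end{proof}

\subsection{Four symbols and four states}
\label{sec:four}

Table~\ref{tab:four} defines $U_{5,4}$ and $U_{4,5}$.
The right-going and left-going signals are the states $R_x$ and $L_y$.
The columns $0$ and $1$ give (R).
With $I=Q_0=A$ and $Q_1=B$, each case of (S1) and (S2) is a single entry.
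The right wall is $B$ followed by blanks.

\begin{table}[ht]
\centering
\caption{$U_{5,4}$ (left, blank $0$) and $U_{4,5}$ (right, blank $1$). The states $L_0,L_1$ are entered by left moves and the others by right moves.}
\label{tab:four}
$\begin{array}{c|cccc}
 &0&1&A&B\\\hline
R_0&0R_0&0R_1&AR_0&BL_0\\
R_1&1R_0&-&BR_1&0G\\
L_0&0L_0&1L_0&AL_0&BR_0\\
L_1&0L_1&1L_1&AR_1&AL_1\\
G&BL_1&-&-&-
\end{array}
\qquad
\begin{array}{c|ccccc}
 &0&1&A&B&C\\\hline
R_0&0R_0&0R_1&AR_0&BL_0&-\\
R_1&1R_0&CL_0&BR_1&1R_1&BL_1\\
L_0&0L_0&1L_0&AL_0&BR_0&-\\
L_1&0L_1&1L_1&AR_1&AL_1&-
\end{array}$
\end{table}

In $U_{5,4}$, the entries $(R_0,B)$, $(R_1,B)$, and $(G,0)$ give (W).
When the gap system stops, the machine halts at $(R_1,1)$.

The machine $U_{4,5}$ inserts the extra zero before a $1$ instead of after it.
When $R_1$ meets the wall $B$, it leaves a new ring cell holding $1$, turns the next blank into $C$, and returns as $L_0$.
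In the next call this $1$ reaches $C$, turns it into $B$, and returns as $L_1$.
Accordingly, form the queue by inserting a $0$ before every $1$, except before the first one when the wall is $C$.
A call again removes and returns the first letter, but now appends $0$ or $01$.
If we let the queue end in $0^c$ instead of $0^{c+1}$, the proof of Lemma~\ref{lem:rings} applies with each appended $10$ replaced by $01$.
When the gap system stops, the entry $(R_1,1)$ writes $C$ in the first cell of the data ring.
The resulting signal $L_0$ is reflected by $Q_1$, and the machine halts at $(R_0,C)$.

Finally, obtain $U_{4,4}$ from $U_{5,4}$ by deleting $G$, taking $B$ as the blank, and changing the entry $(R_1,B)$ to $0L_1$.
Property (W) still holds, with the blank half-line as the wall.
This machine is not reversible, since $0L_1$ occurs twice.

\subsection{Three symbols and two symbols}

Table~\ref{tab:few} defines $U_{8,3}$ and $U_{14,2}$. Both have blank $0$.

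\begin{table}[ht]
\centering
\caption{$U_{8,3}$ (left) and $U_{14,2}$ (middle and right). The states named $L$, $L'$, or $M$ are entered by left moves and the others by right moves.}
\label{tab:few}
$\begin{array}{c|ccc}
 &0&1&E\\\hline
R_0&0R_0&0R_1&1N_0\\
R_1&1R_0&-&0N_1\\
L_0&0L_0&1L_0&EM_0\\
L_1&0L_1&1L_1&0M_1\\
N_0&1M_1&1M_0&ER_0\\
N_1&EM_1&EN_0&ER_1\\
M_0&0N_0&EL_0&-\\
M_1&EN_1&1N_1&EL_1
\end{array}
\qquad\qquad
\begin{array}{c|cc}
 &0&1\\\hline
R_0&0R_0'&0R_1'\\
R_1&1R_0'&-\\
R_0'&0R_0&1N_0\\
R_1'&0R_1&0N_1\\
L_0&0L_0'&1L_0'\\
L_1&0L_1'&1L_1'\\
L_0'&0L_0&1M_0\\
L_1'&0L_1&1M_1
\end{array}
\quad
\begin{array}{c|cc}
 &0&1\\\hline
N_0&0M_0&1R_0\\
N_1&0G&1R_1\\
M_0&0N_0&1L_0\\
M_1&1L_1&1N_1\\
G&0H&-\\
H&0M_1&-
\end{array}$
\end{table}

The rings of $U_{8,3}$ work as in $U_{5,4}$.
We take $I=EE$, $Q_0=1E$, $Q_1=0E$, and the wall $E1$.

In $U_{14,2}$, consecutive cells of a ring are separated by a spacer $0$.
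A signal is in state $R_x$ or $L_y$ on a ring cell.
It is in state $R'_x$ or $L'_y$ on a spacer and on arrival at a switch or wall.
This gives (R).
We take $I=Q_0=11$, $Q_1=01$, and the wall $1$.

Table~\ref{tab:traces} verifies (S1), (S2), and (W) for both machines.
When the gap system stops, both halt at $(R_1,1)$.

\begin{table}[ht]
\centering
\caption{The switch and the wall. The sequences list each state with the symbol it reads.}
\label{tab:traces}
$\begin{array}{lllll}
\toprule
&\text{Case}&\text{Word}&\text{Sequence}&\text{Result}\\
\midrule
U_{8,3}&\text{(S1)}&EE&R_0E,\ N_0E&1E,\ R_0\\
&&EE&R_1E,\ N_1E&0E,\ R_1\\
&\text{(S2)}&1E&L_0E,\ M_01&EE,\ L_0\\
&&0E&L_0E,\ M_00,\ N_0E&0E,\ R_0\\
&&1E&L_1E,\ M_11,\ N_10,\ M_11,\ N_1E&1E,\ R_1\\
&&0E&L_1E,\ M_10,\ N_10,\ M_1E&EE,\ L_1\\
&\text{(W)}&E1&R_0E,\ N_01,\ M_01&E1,\ L_0\\
&&E10&R_1E,\ N_11,\ N_00,\ M_1E&0E1,\ L_1\\
\midrule
U_{14,2}&\text{(S1)}&11&R_0'1,\ N_01&11,\ R_0\\
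&&11&R_1'1,\ N_11&01,\ R_1\\
&\text{(S2)}&11&L_0'1,\ M_01&11,\ L_0\\
&&01&L_0'1,\ M_00,\ N_01&01,\ R_0\\
&&11&L_1'1,\ M_11,\ N_11&11,\ R_1\\
&&01&L_1'1,\ M_10&11,\ L_1\\
&\text{(W)}&10&R_0'1,\ N_00,\ M_01&10,\ L_0\\
&&1000&R_1'1,\ N_10,\ G0,\ H0,\ M_10&0010,\ L_1\\
\bottomrule
\end{array}$
\end{table}

\subsection{Three states}

With states $R_0,R_1,L$, a left-going signal carries no information, so rings are not available.
Instead we treat each cell as a transducer that receives bits from the left and emits bits to the right.

Table~\ref{tab:three} describes a graph with twelve \emph{read vertices} (upper case) and twelve \emph{write vertices} (lower case).
A read vertex consumes a bit and follows the corresponding edge.
A write vertex has one outgoing edge.
An edge written $f[y]$ leads to the write vertex $f$ and emits the bit $y$.

The symbols of $U_{3,12}$ are the rows of the table, and the first row is the blank.
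In state $R_x$ the machine follows edge $x$ of the read vertex in the scanned row.
In state $L$ it follows the edge of the write vertex in that row.
It then writes the row containing the target of the edge.
It moves left into $L$ if the target is a read vertex, and right into $R_y$ if the edge is $f[y]$.

\begin{table}[ht]
\centering
\caption{$U_{3,12}$}
\label{tab:three}
$\begin{array}{c|cc||c|c}
\text{read vertex}&R_0&R_1&\text{write vertex}&L\\\hline
B&-&B'&z&z[0]\\
B'&B&f_2[1]&f_1&f_4[1]\\
J&f_3[0]&J'&f_2&v[0]\\
J'&J''&-&f_3&v[1]\\
J''&f_1[0]&f_2[0]&f_4&e'[1]\\
V&o'[1]&-&v&V\\
E&e[0]&e'[0]&e&E\\
E'&o[1]&J&e'&E'\\
O&o[0]&o'[0]&o&O\\
O'&e[1]&f_4[0]&o'&O'\\
S_0&s_0[0]&s_1[0]&s_0&S_0\\
S_1&s_1[1]&s_0[1]&s_1&S_1
\end{array}$
\end{table}

Thus every cell walks through the graph.
After emitting a bit it waits at a write vertex until the head returns, and it sends the head left when it needs more input.

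Say that $E,O$ \emph{owe} the letter $0$ and that $E',O'$ owe $1$.
While the owed letter followed by the input contains no $11$, these four vertices copy that word to the output, one letter behind.
The cell passes between $\{E,E'\}$ and $\{O,O'\}$ each time it emits a $1$ in this way.
We shall also use the following walks, labelled input/output:
\[
\begin{array}{lll}
\text{(a)}\ B\xrightarrow{(10)^k11/10}V,&
\text{(b)}\ V\xrightarrow{0/1}O',&
\text{(c)}\ O'\xrightarrow{1/01}E',\\[3pt]
\text{(d)}\ E'\xrightarrow{10/01}V,&
\text{(e)}\ E'\xrightarrow{1100/011}E',&
\text{(f)}\ E'\xrightarrow{1101/00}V.
\end{array}
\]

\begin{lemma}
\label{lem:three}
Consider a gap system with $\delta=2$ for which $\sum_j(a_j+1)$ is a power of two, and a proper run that starts with $c=1+\sum_i(g_i+1)$.
One can compute a finite ID from which $U_{3,12}$ halts exactly when the run stops.
A total computable map recovers the last value of $g_3$ from the halting ID.
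\end{lemma}

\begin{proof}
\emph{The action of one blank cell.}
Consider an input stream
\[
(10)^k\,11\;D\;M\;\pi,\qquad k\le2,\quad M\in\{11,111\}.
\]
Here $D$ has length at least three, begins and ends with $0$, and has no factor $11$.
The stream $\pi$ is a sequence of \emph{tokens} $00$ and $0101$.
Let $D^-$ be $D$ without its first $0$, and also without the next letter if that is $1$.

By (a) and (b), the cell emits $101$ and owes $1$.
If the second letter of $D$ is $1$, it also uses (c).
So the output begins with $10\,11\,D^-$ or $1010\,11\,D^-$.
After the first letter of $M$, the cell is at $E'$ if $D$ has an even number of $1$s, and at $O'$ otherwise.
The output continues with $wM'\pi'$, where $\pi'$ is $\pi$ without the consumed token:
\[
\begin{array}{llllll}
\toprule
\text{$1$s in }D&M&\text{consumed token}&\text{walks}&w&M'\\
\midrule
\text{even}&11&00&\text{d, b}&0&111\\
\text{even}&111&00&\text{e}&0&111\\
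\text{even}&111&0101&\text{f, b, c}&0010&11\\
\text{odd}&11&\text{none}&\text{c}&0&11\\
\text{odd}&111&00&\text{c, d, b}&010&111\\
\bottomrule
\end{array}
\]
If the count is odd, $M=111$, and the next token is $0101$, the cell emits $0101$ by (c) and (d).
It then \emph{fails}, because it reads $1$ at $V$.

\emph{One step of the gap system.}
Represent a configuration by $M=11$ and
\[
D=0^{g_1}1\cdots0^{g_{K-1}}1\,0^{c+1},\qquad
\pi=(00)^{a_j-1}0101\,(00)^{a_{j+1}-1}0101\cdots.
\]
The number of $1$s in $D$ is even.
Number the following cells from $1$, and put $a=a_j$.
Cell $g_1$ deletes the first $1$ of $D$, but still counts it.

In an ordinary step, cells $1,\dots,a-1$ append one zero each, and cell $a$ appends $0010$.
The count is then odd, so cells $a+1,\dots,g_1$ append one zero each and consume no token.
The appended word is $0^{a+1}1\,0^{g_1-a+1}$.

In a skip, cells $1,\dots,g_1$ append one zero each.
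Cell $g_1+1$ sees an odd count with $M=111$ and appends $010$.
Cells $g_1+2,\dots,a-1$ append one zero each, and cell $a$ appends $0010$.
Cells $a+1,\dots,g_1+g_2$ append one zero each and consume no token.
The appended word is $0^{g_1+1}1\,0^{a-g_1+1}1\,0^{g_1+g_2-a+1}$.

In both cases we obtain the representation of the next configuration.
In the stop case, cell $a$ fails after emitting a word $\zeta=(10)^k11\,D^-0101$.
The first two $1$s of this $D^-$ enclose $g_3$ zeros.

\emph{The initial ID.}
The head starts in state $L$ on a blank cell, which emits $0^\infty$ through the loop at $z$.
We describe the cells to its right by their read vertices.

A cell started at $S_b$ turns a stream $x$ into the stream $y$ with $y_0=b$ and $y_{t+1}=y_t+x_t$ modulo $2$.
The initial stream $\pi$ has period $N=2\sum_j(a_j+1)$, a power of two.
Hence $\Delta^N\pi=0$, where $\Delta$ is the forward difference modulo $2$.
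So $N$ cells started at $S_b$, with $b=(\Delta^{N-1}\pi)_0,\dots,(\Delta^0\pi)_0$ in this order, produce $\pi$.
Two further cells $E$ and $V$ turn $\pi$ into $0\pi$ and then into $11\pi$.

Put $\xi=0^{g_1}1\cdots0^{g_{K-1}}1\,0$.
For each letter $h$ of $\xi$, from last to first, add a cell that owes $h$.
Choose it from $\{E,E'\}$ or $\{O,O'\}$ so that it meets the factor $11$ at $O'$.
By (c), it turns its input $\eta\,11\pi$ into $h\eta0\,11\pi$.
These cells produce $\xi0^{|\xi|}11\pi$, which equals $D\,11\pi$ because $c=|\xi|$.
A last cell started at $V$ acts on this stream as a blank cell acts on $11\,D\,11\pi$, except that it omits the first two output letters $10$.
All later cells are blank.

\emph{Halting.}
At any time each cell has received a prefix of the stream computed for it above.
If no cell fails on its stream, the machine never halts.

Otherwise let cell $t$ be the first that fails.
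Its output is a prefix of $\zeta0^\infty$.
That stream has only one factor $11$, and no later cell fails on it or on its images.
On a finite prefix $(10)^k11\eta$ of such a stream, a blank cell emits either a word $(10)^{k'}11\eta'$ with $k'\le2$ and $|\eta'|<|\eta|$, or a prefix of $10101$.
On a prefix of $10101$ it emits nothing.
So only finitely many letters are ever sent beyond cell $t$.

Cell $t$ itself accepts only finitely many letters.
Each earlier cell has infinite output on its full stream.
Going leftwards from $t$, we see that each of these cells also receives only finitely many letters.
Every move sends a letter or returns from sending one, so the run is finite.
It can end only with the failure of cell $t$.

\emph{Decoding.}
At that time the cells to the right of the head have processed exactly $\zeta$.
Let the last non-blank one be at distance $n$, with $n=0$ if there is none.
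The cell at distance $n+1$ is at $B$ and has emitted nothing.
Each cell shortens the words just considered by at most five letters, so $|\zeta|\le5(n+1)$.
Search among the words of length at most $5(n+1)$ for one that drives $n+1$ blank cells to the observed vertices, with no output from the last.

Any such word differs from $\zeta$ only by a prefix in $(10)^*$.
To see this, take two walks from $B$ to the same vertex such that one output is a suffix of the other.
Followed backwards, they agree until one of them reaches its start: a read vertex has only one incoming edge, and at a write vertex the emitted bit identifies the edge.
The rest of the other walk ends at $B$, and $B$ and $B'$ are entered only from each other.
So the two inputs differ by a prefix in $(10)^*$.
Apply this to the cells from right to left.
We can therefore read $g_3$ from the word found.
\end{proof}

\section{Universality of the machines}
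\label{sec:univ}

\begin{theorem}[Existence]
\label{thm:main}
For each $(m,n)\in\{(3,12),(4,5),(5,4),(8,3),(14,2)\}$, the machine $U_{m,n}$ is a universal reversible Turing machine with $m$ states and $n$ symbols.
The machine $U_{4,4}$ is a universal Turing machine with 4 states, 4 symbols, and 15 instructions.
\end{theorem}

We deduce this from the following result.

\begin{theorem}[Gap systems]
\label{thm:gap}
For each $\delta\in\{1,2\}$ there is a gap system with drift $\delta$ in which $\sum_j(a_j+1)$ is a power of two, and which has the following property.
From a TM $T$ and a finite ID $\alpha$ one can compute a configuration with $c=1+\sum_i(g_i+1)$ whose run is proper.
This run stops exactly when $T$ halts from $\alpha$.
At the stop, the exponent of $2$ in $(g_3-\delta-11)/10$ is a code of the halting ID of $T$.
\end{theorem}

\subsection{Transfer programs}

A \emph{node of type $(p,q)$} has entries $0,\dots,p-1$ and exits $0,\dots,q-1$.
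When it is entered at $r$ with a number $n$, it is left by exit $n\bmod q$ with the number $r+p\lfloor n/q\rfloor$.
A \emph{transfer program} is a finite set of nodes with connections from exits to entries.
Each exit and each entry belongs to at most one connection.
There is a start entry, and there is a final exit, which belongs to a node of type $(1,1)$.

\begin{lemma}
\label{lem:transfer}
There is a transfer program with the following property.
From $T$, $\alpha$, and a bound $N$ one can compute a starting number whose run uses only connected exits and the final exit, and only numbers that are at least $N$.
The run reaches the final exit exactly when $T$ halts from $\alpha$.
The exponent of $2$ in the last number is then a code of the halting ID.
\end{lemma}

\begin{proof}
Every partial recursive function is computed by a counter machine whose instructions are ``increment'' and ``decrement, or branch if zero''~\cite{Minsky67}.
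Fix one that maps a code of $(T,\alpha)$ to a code of the halting ID.
Add two counters $h$ and $s$, both initially zero.
Store the counters as exponents of distinct primes, using $2$ for the output counter.
Multiply the product by a factor that is coprime to these primes and at least $N$ times the largest of them.

For a prime $p$, take a node $D$ of type $(1,p)$ and a node $M$ of type $(p,1)$.
Connect exit $r$ of $D$ to entry $r$ of $M$ for $1\le r<p$.
A number $n$ entering $D$ leaves by exit $0$ of $D$ as $n/p$ if $p\mid n$, and leaves $M$ as $n$ otherwise.
A number $n$ entering $M$ at $0$ leaves as $pn$.
All numbers involved are at least $N$.
The pair can thus be used in either of two ways.
\begin{itemize}
\item As $\mathrm{Dec}$, it has one entry and two exits, \emph{done} and \emph{zero}.
\item As $\mathrm{Inc}$, it has one exit and two entries. The entry \emph{add} increments the counter. The entry \emph{idle} changes nothing and may be used only when the counter is zero.
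\end{itemize}

It remains to merge two arrows of the flowchart, numbered $b=0,1$, without using any entry twice.
Give each arrow its own loop $\mathrm{Inc}_s\to\mathrm{Dec}_h$, with \emph{done} connected back to \emph{add}.
The arrow enters at \emph{idle}, and the loop is left at \emph{zero} after moving $h$ into $s$.
Next form one common loop
$\mathrm{Inc}^1_h\to\mathrm{Inc}^0_h\to\mathrm{Dec}_s\to\mathrm{Inc}^1_h$
through the \emph{add} entries and the \emph{done} exit.
Connect the loop of arrow $b$ to the \emph{idle} entry of $\mathrm{Inc}^b_h$.
The common loop is left at \emph{zero}, with $s=0$ and with $h$ replaced by $2h+b$.
Repeating this construction performs all merges, including those with the start arrow and those into the final node.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

Fix the program of Lemma~\ref{lem:transfer}, and let $Q$ bound all the numbers $p,q$ in its types.
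We call its nodes \emph{main nodes}.
Insert a node of type $(1,1)$, called a \emph{relay}, into every connection.
Put
\[
A=\delta+3,\qquad u=\delta+1,\qquad\Lambda=\delta+11,\qquad P=K(K-1).
\]
The odd number $K$ will be large compared with the transfer program; it is chosen in Step~5.
A counter \emph{holds} $n$ if its value is $\Lambda+10n$.

\paragraph{Step 1: rounds.}
The steps of a gap system keep its $K$ counters in cyclic order.
Name them $(x_0,\dots,x_{K-1})=(g_1,\dots,g_{K-1},c)$ at the start.
A \emph{round} lasts until they are in these places again.
Write $X=x_0$ and $Y=x_2$, and call the other counters \emph{spare}.
Until Step~6 we assume that the spare counters are at least $a_{\max}=\max_ja_j$ at the start of each round.
For a round starting at index $j$, the definition gives three cases.
\begin{enumerate}
\item[(i)] If $X\ge a_j$ and $Y\ge a_{j+2}$, all $K$ steps are ordinary, and $j$ increases by $K$.
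For $i<K-1$, the counter $x_i$ changes by $\delta-a_{j+i}+a_{j+i+1}$.
The counter $x_{K-1}$ changes by $\delta-a_{j+K-1}+a_j$.
\item[(ii)] If $X\le a_j-2$ and $Y\ge a_{j+1}$, then $X$ becomes $a_j-X+\delta-1$ and $Y$ changes by $\delta-a_{j+1}+a_{j+2}$.
The index $j$ increases by $K-1$.
\item[(iii)] If $X\ge a_j$ and $Y\le a_{j+2}-2$, then $Y$ becomes $a_{j+2}-Y+\delta-1$ and $X$ changes by $\delta-a_j+a_{j+1}$.
The index $j$ increases by $K-1$.
\end{enumerate}
Identify $j$ with the \emph{site} in row $j\bmod K$ and column $j\bmod(K-1)$.
A round of type (i) moves one column forward in its row.
A round of type (ii) or (iii) moves one row down in its column.

All thresholds will equal $A$, except that at certain \emph{marked} sites $j$ we alter some of $a_j,a_{j+1},a_{j+2}$.
Both coordinates of a marked site will be multiples of $4$ in $[0,K/2]$.
The behaviour of $X$ and $Y$ in a round at $j$ depends only on $a_j,\dots,a_{j+3}$.
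Suppose that the row or the column of $j$ is a multiple of $4$ in $[0,K/2]$.
A marked site $j'$ that affects $X$ or $Y$ in this round satisfies $|j-j'|\le3$, and comparing that coordinate gives $j'=j$.
So on the rows and columns used below, marked sites do not interfere with each other.
At an unmarked site, a counter that is at least $A$ gains $\delta$.
A counter equal to $u$ is skipped and remains $u$, since $u=A-2$ and $A-u+\delta-1=u$.

\paragraph{Step 2: a row for each node.}
Number all nodes $v=1,\dots,s$, and give node $v$ the row $\rho_v=(8Q+8)2^v$.
A main node has \emph{source} $X$ and \emph{target} $Y$; for a relay these roles are exchanged.
Every entry and exit gets a marked site in the row of its node, called a \emph{station}.

The stations of main nodes lie in distinct columns among $8,16,24,\dots$.
Those of one node appear in the order: entries $p-1,\dots,0$, then exits $0,\dots,q-1$.
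The entry of a relay lies in the column of the exit connected to it, and its exit lies in the column of the entry it leads to.

In this step, the threshold of $X$ at $j$ means $a_j$, and that of $Y$ means $a_{j+2}$.
\begin{itemize}
\item At an \emph{exit}, the threshold of the source is $\Lambda+2$.
If the source holds $n\ge1$, the round has type (i), the source becomes $A+\delta+10(n-1)+8$, and its new content is $n-1$.
If it holds $0$, it is skipped and becomes $u$.
At the final exit we use the threshold $\Lambda+1$ instead.
Then $8$ is replaced by $9$, and a source holding $0$ causes a stop.
\item At an \emph{entry}, the threshold of the target is $u$.
If the target holds $m$, it becomes $A+\delta+10(m+1)$, and its new content is $m+1$.
If it equals $u$, it becomes $A+\delta$, and its new content is $0$.
In both cases the round has type (i).
\end{itemize}
The other counter keeps its content and gains $\delta$.

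After a round of type (i) at a station, each of $X,Y$ therefore equals $A+\delta+10n+\varepsilon$.
Here $n$ is its new content, and $\varepsilon\ge0$ depends only on the station and on which counter it is.
The next station is at least eight columns ahead.
With no further marks, the counter would arrive there with at least $A+8\delta+10n\ge\Lambda+10n$.
The excess over $\Lambda+10n$ does not depend on $n$.
Mark the site four columns before that station, and raise the threshold of each counter there by its excess.
The counter leaves this site with the value $\Lambda-3\delta+10n\ge A+\delta$, which shows that the round has type (i).
It then holds $n$ at the next station.

Suppose now that we arrive at entry $r$ with the source holding $n$ and the target equal to $u$.
We pass $r$ more entries and then circle the row.
Each exit passed lowers the source content by one, and each entry passed raises the target content by one.
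We leave at exit $n\bmod q$, with the target holding $r+p\lfloor n/q\rfloor$.
So the row performs the operation of its node.

\paragraph{Step 3: a column for each connection.}
When we leave node $v$ by a connected exit $i$, the source becomes $u$.
It is skipped in every round, so we move down the column, cyclically.
The only other station in this column is the entry connected to exit $i$.
We reach it after $\ell<K$ rounds, counting the round at the exit.
Meanwhile the other counter would gain $\delta\ell$.

To cancel this gain, mark the sites of the column in rows $\rho_v-8i-4$ and $\rho_v-8i-8$.
Both are passed before the row of any other node.
At these sites raise the threshold of the large counter by $\lfloor\delta\ell/2\rfloor$ and $\lceil\delta\ell/2\rceil$, respectively.
By (ii) and (iii), this threshold is $a_{j+1}$ for $Y$ and $a_j$ for $X$.
If the large counter held $m\ge K$ at the exit, it exceeds both thresholds, and it holds $m$ again at the entry.
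It is the source of the next node, and the counter equal to $u$ is the target.
Hence $X$ and $Y$ follow the transfer program.

\paragraph{Step 4: row sums.}
Let $S_\rho$ be the sum of $a_j-A$ over the indices $j$ in row $\rho$.
A \emph{revolution} is a sequence of $K-1$ rounds of type (i).
By (i), a revolution in row $\rho$ changes $x_i$ by
\begin{equation}
\label{eq:rev}
\delta(K-1)-S_{\rho+i}+S_{\rho+i+1}.
\end{equation}
Call the rows $\rho_v$ and $\rho_v+2$ \emph{heavy}.
We have $S_{\rho_v+1}=S_{\rho_v+3}=0$.
By Step~2, a revolution changes the source by $-10q$ and the target by $10p$.
So the two heavy rows of $v$ have the sums $\delta(K-1)+10q$ and $\delta(K-1)-10p$.
Every other row has at most one altered threshold, and its sum lies in $[0,\delta K/2+1]$.

For large $K$, all row sums are therefore nonnegative.
By~\eqref{eq:rev}, in a revolution of node $v$ the counter $x_i$ loses at most $10Q$ if row $\rho_v+i$ is heavy.
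Otherwise it gains at least $K/3$.

For a spare counter $x_i$ and nodes $v\ne v'$, the rows $\rho_v+i$ and $\rho_{v'}+i$ are not both heavy.
Otherwise $\rho_v+i\equiv\rho_t+e$ and $\rho_{v'}+i\equiv\rho_{t'}+e'$ modulo $K$, for some nodes $t,t'$ and some $e,e'\in\{0,2\}$.
For large $K$ this gives the integer equation $\rho_v-\rho_{v'}=\rho_t-\rho_{t'}+e-e'$.
Reduction modulo $8$ gives $e=e'$.
A nonzero difference of two powers of two determines both powers, so $t=v$.
Then $i=e\in\{0,2\}$, and $x_i$ is not spare.

\paragraph{Step 5: the choice of $K$.}
So far $\sum_j(a_j+1)=(A+1)K(K-1)+\sum_\rho S_\rho$, where $0\le\sum_\rho S_\rho\le C_0K$ and $C_0$ does not depend on $K$.
Take a large power $2^k$, and let $K$ be the largest odd number with $(A+1)K(K-1)+C_0K\le2^k$.
The sum then falls short of $2^k$ by at most $C_1K$, with $C_1$ independent of $k$.

Make up the difference by raising $a_j$ by at most $K/2$ at each of a bounded number of sites in column $0$, in the rows $\rho_s+4,\rho_s+8,\dots$.
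No round starts at these sites, so Steps~2 and~3 are unaffected.
The bounds of Step~4 also remain true.
We take $k$ so large that all requirements on $K$ above hold and that $K\ge18HQ^2$, where $H=30Q^2$.

\paragraph{Step 6: the spare counters stay large.}
The gap system is now fixed.
In one round a spare counter changes by a bounded amount; let $C$ bound its change over any $4K$ rounds.
Apply Lemma~\ref{lem:transfer} with $N=\max(K,C)$.
We claim that whenever a main node is entered with a number $n$, every spare counter is at least
\begin{equation}
\label{eq:inv}
a_{\max}+Hn+C.
\end{equation}
Suppose this holds at one such entry.
Let $(p,q)$ be the type of the node, $f=\lfloor n/q\rfloor$, and $m$ the number that leaves it.
Then $n/(2Q)\le f\le m\le2Qn$ and $f\le n$.

Until the next main node is entered, there are $f$ revolutions in the present node, $m$ revolutions in a relay, and fewer than $4K$ other rounds.
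At any time in this period, a spare counter has lost at most $10Q(f+m)+C\le Hn+C$.
So it stays at least $a_{\max}$, as assumed in Step~1.
The same bound covers the stay in the final node.

By Step~4, the counter gains at least $K/3$ in every revolution of one of the two nodes.
Its value at the end of the period is therefore at least
\[
a_{\max}+\frac{Kf}{3}\ \ge\ a_{\max}+\frac{Kn}{6Q}\ \ge\ a_{\max}+3HQn\ \ge\ a_{\max}+Hm+C.
\]
This is~\eqref{eq:inv} for the next main node.

Start at the station of the start entry, with $X$ holding the starting number and $Y=u$.
Give the spare counters other than $c$ the value~\eqref{eq:inv}, and put $c=1+\sum_i(g_i+1)$, which is larger.
By induction the run is proper and follows the transfer program.
It stops exactly when that program reaches its final exit.
At the stop, $g_3=Y=\Lambda+10n$, where $n$ is the last number of the program. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

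The sizes can be read from Tables~\ref{tab:four}, \ref{tab:few}, and~\ref{tab:three}.
No entry occurs twice in any of the five tables, and the state entered determines the direction.
Hence the five machines are reversible.

For $U_{3,12}$, combine Theorem~\ref{thm:gap} for $\delta=2$ with Lemma~\ref{lem:three}.
For the other machines, including $U_{4,4}$, combine Theorem~\ref{thm:gap} for $\delta=1$ with Lemma~\ref{lem:rings} and its variant in Section~\ref{sec:four}.
Their decoders locate the right end of the data ring from the rightmost non-blank cell.
They obtain $g_3$ by counting the ring cells between the two rightmost $1$s of the ring and adding one.

In every case the decoder outputs the ID whose code is the exponent of $2$ in $(g_3-\delta-11)/10$.
If its input does not have the expected form, it outputs a fixed value.
The decoders are thus total and computable, and padding with blanks does not affect them. \qed

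\section{Conclusion}

Five machines now dominate all earlier URTMs.
With four or more states, they also dominate the smallest published ordinary UTMs.
The saving comes from letting the program and the data use the same few rules, and from performing all branching through a shift between the two.

Two states do not suffice~\cite{Yokoyama26}, so three states is the only case in which the comparison with the known ordinary UTMs is still open.
There the least possible number of symbols of a URTM lies between 3 and 12, and we do not know whether 9 can be reached.
We have no proof that any of our sizes is optimal.
It is also open whether a URTM$(4,4)$ exists, and whether machines as small as ours can simulate Turing machines in polynomial time.

\begin{thebibliography}{99}
\bibitem{Bennett73} C.~H. Bennett. Logical reversibility of computation. \emph{IBM J. Res. Develop.} 17 (1973), 525--532.
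\bibitem{Cook04} M.~Cook. Universality in elementary cellular automata. \emph{Complex Systems} 15 (2004), 1--40.
\bibitem{KR02} M.~Kudlek and Yu.~Rogozhin. A universal Turing machine with 3 states and 9 symbols. In \emph{Developments in Language Theory 2001}, LNCS 2295, Springer, 2002.
\bibitem{Minsky67} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{Morita96} K.~Morita. Universality of a reversible two-counter machine. \emph{Theoret. Comput. Sci.} 168 (1996), 303--320.
\bibitem{Morita17} K.~Morita. \emph{Theory of Reversible Computing}. Springer, 2017.
\bibitem{Neary15} T.~Neary. Undecidability in binary tag systems and the Post correspondence problem for five pairs of words. In \emph{STACS 2015}, LIPIcs 30, 649--661.
\bibitem{NW09} T.~Neary and D.~Woods. Four small universal Turing machines. \emph{Fund. Inform.} 91 (2009).
\bibitem{Survey} T.~Neary and D.~Woods. The complexity of small universal Turing machines: a survey. arXiv:1110.2230, 2011.
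\bibitem{Rogozhin96} Yu.~Rogozhin. Small universal Turing machines. \emph{Theoret. Comput. Sci.} 168 (1996), 215--240.
\bibitem{Yokoyama26} T.~Yokoyama. On small universal reversible Turing machines: improved conversions, the two-state case, and the three-state two-symbol case. arXiv:2611.00153, 2026.
\end{thebibliography}

\end{document}
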